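\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Lip}{\mathrm{Lip}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Lyapunov spectrum and factors of substitutions]{The Lyapunov spectrum of the spectral cocycle for topological factors of primitive substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Substitutions, spectral cocycle, Lyapunov exponents, topological factors, toral endomorphisms}

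\begin{abstract}
Marshall-Maldonado proved that the normalized top Lyapunov exponent of the spectral cocycle does not increase when a bijective substitution on two letters is replaced by a topological factor. We prove this for all substitutions of constant length, all substitutions on two letters, and all substitutions with an invertible diagonalizable matrix. Moreover, every finite nonzero normalized exponent of the factor is an exponent of the original substitution, with at least the same multiplicity. For arbitrary primitive substitutions the inequality is false, even for a conjugacy. We give counterexamples on ten letters, and a corrected statement which holds for all primitive aperiodic substitutions. The main tool is a multiplicative ergodic theorem for almost every point of a rational line in a torus.
\end{abstract}
\maketitle

\section{Introduction}
The spectral cocycle of Bufetov and Solomyak \cite{BS20} controls the twisted Birkhoff sums of a substitution. Through them it gives dimension estimates for spectral measures and criteria for singular spectrum \cite{BS14,BS22,BGM19}. It is built from the substitution rather than from the subshift, and conjugate subshifts can come from substitutions on alphabets of very different sizes. This paper asks how much of its Lyapunov spectrum belongs to the dynamical system.

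Unless stated otherwise, substitutions are primitive and aperiodic. We write $M_\zeta$ for the matrix of $\zeta$, $\theta_\zeta$ for its Perron--Frobenius eigenvalue, and $\chi^+_\zeta(\omega)$ for the top exponent of the cocycle $\Cc_\zeta$ at $\omega\vec1$. We call $\sigma$ a \emph{factor} of $\zeta$ if the subshift $X_\sigma$ is a topological factor of $X_\zeta$. Marshall-Maldonado \cite[Theorem 1.2]{MM22} proved that, if $\zeta$ is bijective on two letters, then every factor satisfies
\begin{equation}\label{top}
\frac{\chi^+_\sigma(\omega)}{\log\theta_\sigma}\le\frac{\chi^+_\zeta(\omega)}{\log\theta_\zeta}
\end{equation}
for Lebesgue almost every $\omega$. He raised the general question, both for the top exponent and for the whole spectrum, and proposed constant length as a next case. Later work of Rajabzadeh and Safaee \cite{RS25} and of Solomyak \cite{Sol25} exhibits a zero exponent and extends the two-letter formula of \cite{BCM20} to non-constant length. We know of no further result on factors.

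Let $\Sigma_\zeta(\omega)$ be the multiset of finite nonzero upper Lyapunov exponents of $\Cc_\zeta$ at $\omega\vec1$, each divided by $\log\theta_\zeta$ (see Subsection \ref{cocycle}). Inclusions of multisets take multiplicities into account. Our main result is the following.

\begin{theorem}\label{main}
Suppose that $\zeta$ satisfies one of these conditions:
\begin{enumerate}
\item $\zeta$ has constant length;
\item $\zeta$ is a substitution on two letters;
\item $M_\zeta$ is invertible and diagonalizable over $\C$;
\item $M_\zeta$ is invertible and all the words $\zeta(a)$ begin with the same letter.
\end{enumerate}
Then, for every factor $\sigma$ of $\zeta$ and almost every $\omega$,
\[
\Sigma_\sigma(\omega)\subset\Sigma_\zeta(\omega).
\]
In particular, \eqref{top} holds.
\end{theorem}

No further condition is imposed on $\sigma$. Among the substitutions in the list, $\Sigma_\zeta$ is therefore a conjugacy invariant. In the setting of \cite{MM22} the inequality becomes an exact formula.

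\begin{cor}\label{two}
Let $\zeta$ be a substitution on two letters and $\pi:X_\zeta\to X_\sigma$ a factor map. For almost every $\omega$, either $\chi_\sigma^+(\omega)=0$ or equality holds in \eqref{top}. If $\zeta$ is bijective and $J$ exchanges the two letters, then the first alternative holds almost everywhere when $\pi\circ J=\pi$, and the second holds almost everywhere otherwise.
\end{cor}

One would expect \eqref{top} to hold for all substitutions. It does not, even when $\sigma$ is the two-block substitution $\hat\zeta$, whose subshift is conjugate to $X_\zeta$.

\begin{theorem}\label{counter}
For every $\varepsilon>0$ there is a primitive aperiodic substitution $\zeta$ on ten letters such that, for almost every $\omega$,
\[
\frac{\chi^+_\zeta(\omega)}{\log\theta_\zeta}<\varepsilon
\qquad\text{and}\qquad
\frac{\chi^+_{\hat\zeta}(\omega)}{\log\theta_{\hat\zeta}}>\frac13 .
\]
\end{theorem}

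In these examples the first matrix of the cocycle sends every vector into a slowly growing subspace. This suggests starting the cocycle at time $k$. The resulting spectra increase with $k$ and stabilize at a multiset $\Sigma^\infty_\zeta(\omega)$. If we also pass to two-letter blocks, no hypothesis is needed.

\begin{theorem}\label{general}
Let $\sigma$ be a factor of $\zeta$. If $e^{2\pi i\omega}$ is not one of the countably many eigenvalues of the shift on $L^2(X_\zeta)$, then
\[
\Sigma_\sigma(\omega)\subset\Sigma^\infty_{\hat\sigma}(\omega)\subset\Sigma^\infty_{\hat\zeta}(\omega).
\]
\end{theorem}

The main difficulty in Theorem \ref{main} is to return from $\hat\zeta$ to $\zeta$. This requires Lyapunov regularity along the diagonal, which in non-constant length is typically a null set of the relevant torus. We prove it in Theorem \ref{generic}. Here is a special case.

\begin{theorem}\label{haar}
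Suppose that the characteristic polynomial of $M_\zeta$ is irreducible over $\Q$. For almost every $\omega$, all Lyapunov exponents of $\Cc_\zeta$ at $\omega\vec1$ exist as limits and are equal to the exponents for the Haar measure of the torus.
\end{theorem}

For the top exponent, the upper bound is due to Bufetov and Solomyak \cite{BS22}, and Yaari \cite{Yaa21} extended it to a class of reducible matrices. Their arguments rest on equidistribution, which by itself gives no lower bound. Theorem \ref{haar} is analogous to the genericity theorem of Chaika and Eskin \cite{CE15} for translation surfaces. Our proof uses Evertse's theorem on $S$-unit equations, a consequence of which is used in \cite{Yaa21}, and the avalanche principle of Goldstein and Schlag \cite{GS01}.

Theorem \ref{counter} shows that the hypotheses of Theorem \ref{main} cannot all be removed. We do not know whether invertibility of $M_\zeta$ alone is enough, since our proof of regularity does not cover Jordan blocks.

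Section 2 collects the background. Section 3 describes $\Sigma^\infty_{\hat\zeta}$ in terms of the subshift, and Section 4 compares it with $\Sigma_\zeta^\infty$. The statements on factors and the counterexample are proved in Section 5. The Appendix contains the proof of Theorem \ref{generic}.

\section{Background}
The letters $c,C$ denote positive constants which may change from line to line. We write $e(t)=e^{2\pi it}$, $z=e(\omega)$ and $t^+=\max(t,0)$.

\subsection{Substitutions}
We refer to \cite{Que10} for the basic facts. Let $\zeta$ be a substitution on $\A$, with $M_\zeta(a,b)=|\zeta(b)|_a$ and $\theta=\theta_\zeta$. Its two-sided subshift $(X_\zeta,T)$ is minimal and uniquely ergodic. The vector $\ell_n=(M_\zeta^T)^n\vec1$ has entries $\ell_n(a)=|\zeta^n(a)|\asymp\theta^n$.

\begin{theorem}[\cite{Mos92,Mos96}]\label{mosse}
For every $n$, each $x\in X_\zeta$ can be written in exactly one way as $x=T^j\zeta^n(y)$ with $y\in X_\zeta$ and $0\le j<\ell_n(y_0)$.
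\end{theorem}

Thus $x$ is cut into \emph{$n$-blocks} $\zeta^n(y_i)$. By compactness, $j$ and $y_0$ are locally constant functions of $x$. Iterating the case $n=1$ and summing a geometric series, we see that they are determined by $x_{[-C\theta^n,C\theta^n]}$.

Let $\Lc_2$ be the set of two-letter words of $X_\zeta$. For $ab\in\Lc_2$, let $\partial(ab)\in\Lc_2$ be the last letter of $\zeta(a)$ followed by the first letter of $\zeta(b)$. Let $Z\subset X_\zeta$ be the set of $\zeta$-periodic points. It is finite, since $x\mapsto x_{-1}x_0$ identifies it with the set of periodic points of $\partial$. Every orbit of $\partial$ is eventually periodic, so for large $n$
\begin{equation}\label{nearZ}
\text{each point of $\zeta^n(X_\zeta)$ agrees on $[-c\theta^n,c\theta^n]$ with a point of $Z$.}
\end{equation}

The \emph{two-block substitution} on $\Lc_2$ is
\[
\hat\zeta(ab)=(w_1w_2)(w_2w_3)\cdots(w_lw_{l+1}),\qquad \zeta(ab)=w_1w_2\cdots,\quad l=|\zeta(a)|.
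\]
It is primitive and generates the two-block presentation of $X_\zeta$. We have $\widehat{\zeta^n}=\hat\zeta^n$ and $\theta_{\hat\zeta}=\theta$. Every higher block presentation is likewise generated by a primitive substitution \cite[Section 5.4]{Que10}.

Let $u$ be a prefix of a uniformly recurrent one-sided sequence. Cutting the sequence at the occurrences of $u$ splits it into \emph{return words}. Numbering these in order of first appearance gives the \emph{derived sequence} on $u$.

\begin{theorem}[\cite{DHS99,Dur98}]\label{return}
Let $\mathbf y$ be a nonperiodic letter-to-letter image of a one-sided fixed point of a primitive substitution. There is $C$ such that the gaps between consecutive occurrences of any subword $u$ lie in $[|u|/C,C|u|]$. Moreover, $\mathbf y$ has only finitely many derived sequences.
\end{theorem}

\subsection{Spectral cocycle and Lyapunov exponents}\label{cocycle}
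An \emph{exponent} on a vector space $W$ is a function $\lambda:W\to[-\infty,\infty)$ such that $\lambda(0)=-\infty$, $\lambda(tw)=\lambda(w)$ for $t\neq0$, and $\lambda(w+w')\le\max(\lambda(w),\lambda(w'))$. Its \emph{spectrum} is the multiset in which each $t\in\R\setminus\{0\}$ has multiplicity
\[
\dim\big(\{\lambda\le t\}/\{\lambda<t\}\big).
\]
A linear map that preserves exponents induces injections of these quotients, and hence an inclusion of spectra.

If $\zeta^n(a)=w_1\cdots w_l$ and $\xi\in\T^\A$, set
\[
\Cc_\zeta(\xi,n)(a,b)=\sum_{j:\,w_j=b}e(\xi_{w_1}+\dots+\xi_{w_{j-1}}).
\]
This is a cocycle over $\xi\mapsto M_\zeta^T\xi$ \cite{BS20}. Put $\Cc_{k,n}=\Cc_\zeta(\omega\ell_k,n-k)$, a matrix with entries in $\Z[z]$. Then $\chi_\zeta^+(\omega)=\limsup\frac1n\log\|\Cc_{0,n}\|$. Let $\Sigma^k_\zeta(\omega)$ be the spectrum of
\[
\lambda_k(w)=\limsup_{n\to\infty}\frac{\log\|\Cc_{k,n}w\|}{n\log\theta},\qquad w\in\C^\A,
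\]
and let $\Sigma_\zeta=\Sigma^0_\zeta$. The same objects for $\hat\zeta$ are denoted by $\hat\Cc_{k,n}$ and $\hat\lambda_k$.

Define $\iota:\C^\A\to\C^{\Lc_2}$ by $(\iota w)(ab)=w(a)$. Then $M_{\hat\zeta}^T\iota=\iota M_\zeta^T$ and $\Cc_{\hat\zeta}(\iota\xi,n)\iota=\iota\,\Cc_\zeta(\xi,n)$. The maps $\Cc_{k,k+1}$ and $\iota$ preserve exponents. Since the one-step matrices are bounded, the upper limit may be taken along multiples of any $p\geq1$. Therefore
\begin{equation}\label{incl}
\Sigma^k_\zeta\subset\Sigma^{k+1}_\zeta,\qquad
\Sigma^k_\zeta\subset\Sigma^k_{\hat\zeta},\qquad
\Sigma^k_{\zeta^p}=\Sigma^{pk}_\zeta .
\end{equation}
As $\Sigma^k_\zeta(\omega)$ has at most $\#\A$ elements, it has an eventual value $\Sigma^\infty_\zeta(\omega)$.

The entries of $\Cc_{0,n}\vec1$ are $(1-z^{\ell_n(a)})/(1-z)$. By the Borel--Cantelli lemma, $\lambda_0(\vec1)=0$ for almost every $\omega$ (compare \cite[Proposition 3.1]{MM22}). For such $\omega$,
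\begin{equation}\label{max}
\chi^+_\zeta(\omega)/\log\theta=\max\big(\Sigma_\zeta(\omega)\cup\{0\}\big).
\end{equation}

We use the deterministic part of the Oseledets theorem in the following form.

\begin{theorem}[{\cite[Proposition 1.3]{Rue79}}]\label{ruelle}
Let $(B_n)$ be a bounded sequence of square matrices, not necessarily invertible. Suppose that $L_p=\lim\frac1n\log\|\wedge^p(B_n\cdots B_1)\|$ exists in $[-\infty,\infty)$ for each $p$, with $L_0=0$. Then $\lim\frac1n\log\|B_n\cdots B_1w\|$ exists for every $w$. Its finite values, with multiplicity, are the numbers $L_p-L_{p-1}$ with $L_p>-\infty$.
\end{theorem}

\subsection{Twisted Birkhoff sums}
Let $X$ be a substitution subshift. For $f:X\to\C$ put $Uf=z\,f\circ T$ and $S_N^f=\sum_{j=0}^{N-1}U^jf$. Write $f\sim f'$ if $f-f'=g-Ug$ with $g$ locally constant. For example, $f\sim Uf$ when $f$ is locally constant.

Assume that $z$ is not an eigenvalue of $T$ on $L^2(X)$. Then $\frac1NS_N^g\to0$ uniformly for every continuous $g$ \cite{Rob94}. So, if $f=g-Ug$ with $g$ continuous, then
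\begin{equation}\label{cesaro}
g=\lim_{N\to\infty}\frac1N\sum_{n<N}S_n^f\quad\text{uniformly.}
\end{equation}
In particular $g$ is unique. Let $\osc_R(g)=\sup\{|g(x)-g(x')|:x_{[-R,R]}=x'_{[-R,R]}\}$.

\begin{definition}
For locally constant $f$, set
\[
\alpha(f)=\begin{cases}
\displaystyle\limsup_{R\to\infty}\frac{\log\osc_R(g)}{\log R}&\text{if $f=g-Ug$ with $g$ continuous,}\\[2ex]
\displaystyle\limsup_{N\to\infty}\frac{\log^+\|S_N^f\|_\infty}{\log N}&\text{otherwise.}
\end{cases}
\]
We denote the spectrum of $\alpha$ by $\Sigma(X,\omega)$.
\end{definition}

In the first case $\alpha(f)\le0$ and the sums $S_N^f$ are bounded. Hence $\alpha$ is an exponent, and $\alpha(f)^+$ is always given by the second formula. Also, $f\sim f'$ implies $\alpha(f)=\alpha(f')$.

\subsection{Sums of $S$-units}
Let $\mathbb K$ be a number field. Normalize its absolute values so that the product formula holds and $H(x)=\prod_\nu\max_i|x_i|_\nu$ is the absolute projective height. For a number $\mu$ put $H(\mu)=H(1:\mu)$. By Kronecker's theorem, $H(\mu)>1$ unless $\mu$ is zero or a root of unity.

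\begin{theorem}[{\cite[Theorem 1]{Eve84}}]\label{evertse}
Let $S$ be a finite set of places of $\mathbb K$ containing the archimedean ones, and let $t\ge2$. Only finitely many projective points $x=(x_1:\dots:x_t)$ have $S$-integer coordinates such that $x_1+\dots+x_t=0$, no nonempty proper subsum vanishes, and $\prod_{\nu\in S}\prod_i|x_i|_\nu\le H(x)^{1/2}$.
\end{theorem}

\section{Results for a general substitution}
\subsection{The starting time}
Let $r_k$ be the eventual rank of $\Cc_{k,n}$ over $\Q(z)$ as $n\to\infty$. We call $\zeta$ \emph{stable} if $r_k$ does not depend on $k$.

\begin{lemma}\label{stable}
If $\zeta$ is stable and $z$ is transcendental, then $\Sigma_\zeta(\omega)=\Sigma_\zeta^\infty(\omega)$. A substitution is stable if it has constant length, if its matrix is invertible, or if it has two letters.
\end{lemma}

\begin{proof}
Let $N_k$ be the eventual kernel of $\Cc_{k,n}$. For large $n$, the matrices $\Cc_{k,n}$ and $\Cc_{k,n}\Cc_{0,k}$ have the same rank, so $\operatorname{im}\Cc_{0,k}+N_k=\C^\A$. Since $\lambda_k=-\infty$ on $N_k$, the injections of quotients induced by $\Cc_{0,k}$ are onto. Thus $\Sigma_\zeta^0=\Sigma^k_\zeta$.

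In constant length $q$, the matrix $\Cc_{k,n}$ is obtained from $\Cc_{0,n-k}$ by $z\mapsto z^{q^k}$, so $r_k=r_0$. If $M_\zeta$ is invertible, then $\det\Cc_{k,n}$ is nonzero at $z=1$, so all ranks are full.

Finally, let $\A=\{0,1\}$. Dividing row $a$ of $\Cc_{0,n}$ by its sum gives $1-z$ times the vector generating series of the periodic sequence $\zeta^n(a)\zeta^n(a)\cdots$. If the rows were proportional, these two sequences would coincide. Then $\zeta^n(0)$ and $\zeta^n(1)$ would be powers of one word, contrary to aperiodicity. So again all ranks are full.
\end{proof}

\subsection{Lyapunov exponents and twisted Birkhoff sums}
Step 2 below is the usual prefix--suffix estimate, as in \cite{BS14,MM22}. Step 3 is a twisted form of the familiar link between contracted vectors and the cohomological equation; compare \cite{MMY05}.

\begin{prop}\label{intrinsic}
If $z$ is not an eigenvalue of $T$ on $L^2(X_\zeta)$, then $\Sigma^\infty_{\hat\zeta}(\omega)=\Sigma(X_\zeta,\omega)$.
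\end{prop}

\begin{proof}
For $k\ge0$ and $s\in\C^{\Lc_2}$, define $f_{k,s}(\zeta^k(y))=s(y_0y_1)$, and $f_{k,s}=0$ off $\zeta^k(X_\zeta)$. This function is locally constant by Theorem \ref{mosse}. Put $s_n=\hat\Cc_{k,n}s$. By the definition of the cocycle, $f=f_{k,s}$ satisfies
\begin{equation}\label{block}
S^f_{\ell_n(y_0)}(\zeta^n(y))=s_n(y_0y_1)\qquad(n\ge k,\ y\in X_\zeta).
\end{equation}

\emph{Step 1: every locally constant $f$ is equivalent to some $f_{k,s}$, for all large $k$.}
Let $t_k(x)\ge0$ be the first entrance time of $x$ into $\zeta^k(X_\zeta)$. If a locally constant function $h$ has zero twisted sum over every $k$-block, then
\begin{equation}\label{transfer}
h=g-Ug,\qquad\text{where } g(x)=S^h_{t_k(x)}(x),
\end{equation}
so $h\sim0$. Since $f\sim Uf$, we may assume that $f$ depends only on $x_0,\dots,x_r$. If $\min_a\ell_k(a)\ge r$, then $S^f_{\ell_k(y_0)}(\zeta^k(y))$ is a function $s(y_0y_1)$. With this $s$, the function $f$ satisfies \eqref{block}, and $f\sim f_{k,s}$ by \eqref{transfer}.

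\emph{Step 2: $\alpha(f_{k,s})^+=\hat\lambda_k(s)^+$.}
The inequality $\ge$ follows from \eqref{block}. Conversely, split an orbit segment of length $N$ into maximal complete blocks of levels $n\ge k$ and at most two pieces of bounded length. There are boundedly many blocks of each level, and $\theta^n\le CN$. Hence
\[
\|S_N^{f_{k,s}}\|_\infty\le C+C\sum_{n\geq k,\ \theta^n\le CN}\|s_n\|,
\]
which gives the other inequality.

\emph{Step 3: if $\hat\lambda_k(s)<0$, then $\alpha(f_{k,s})=\hat\lambda_k(s)$.}
Applying \eqref{transfer} at level $n+1$ gives $f_{n,s_n}-f_{n+1,s_{n+1}}=g_n-Ug_n$. Here $\|g_n\|_\infty\le C\|s_n\|$. The function $g_n$ vanishes on $Z$ and depends only on $x_{[-C\theta^n,C\theta^n]}$. So $g=\sum_{n\ge k}g_n$ is continuous and vanishes on $Z$, and
\[
f_{k,s}=g-Ug,\qquad \osc_{C\theta^n}(g)\le C\sum_{j>n}\|s_j\|.
\]
Thus $\alpha(f_{k,s})\le\hat\lambda_k(s)$.

For the converse, let $f$ be any locally constant function which satisfies \eqref{block} and equals $g-Ug$, with $g$ continuous and zero on $Z$. Then
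\[
s_n(y_0y_1)=g(\zeta^n(y))-z^{\ell_n(y_0)}g(\zeta^n(Ty)).
\]
By \eqref{nearZ}, $\|s_n\|\le C\osc_{c\theta^n}(g)$ for large $n$, and so
\begin{equation}\label{conv}
\hat\lambda_k(s)\le\alpha(f).
\end{equation}

\emph{Step 4: if $\alpha(f)<0$, then in Step 1 we can take $\hat\lambda_k(s)<0$.}
Assume again that $f=g-Ug$ depends only on nonnegative coordinates. Then so does $g$. Indeed, if $x$ and $x'$ agree on these coordinates, then
\[
g(x)-g(x')=z^N\big(g(T^Nx)-g(T^Nx')\big)\longrightarrow0 .
\]
Subtract from $g$ a locally constant function of the nonnegative coordinates which agrees with $g$ on the finite set $Z$. This replaces $f$ by an equivalent function, to which Step 1 and \eqref{conv} apply.

By Steps 2 and 3, for each real $t\ne0$ the map $s\mapsto f_{k,s}$ induces an injection
\[
\{\hat\lambda_k\le t\}/\{\hat\lambda_k<t\}\longrightarrow\{\alpha\le t\}/\{\alpha<t\}.
\]
By Steps 1 and 4, any finite set of classes lies in its image when $k$ is large.
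\end{proof}

\section{Semisimple substitutions}
\subsection{Lyapunov exponents along a rational line}\label{line}
Let $A$ be a nonsingular integer $r\times r$ matrix with eigenvalues $\mu_1,\dots,\mu_r$, and let $v\in\Z^r$. We call $(A,v)$ \emph{nondegenerate} if
\begin{itemize}
\item $v,Av,\dots,A^{r-1}v$ are linearly independent;
\item no $\mu_i/\mu_j$ with $i\ne j$ is a root of unity;
\item no $\mu_i\ne1$ is a root of unity.
\end{itemize}

The map $A$ preserves Haar measure on $\T^r$. It need not be ergodic, since the eigenvalue $1$ is allowed. The integer vectors with finite $A^T$-orbit are fixed, and they form a group $\Z h_0$, where $h_0=0$ in the ergodic case. So every invariant measurable function agrees almost everywhere with a function of $\langle h_0,\xi\rangle\bmod1$. If $h_0\ne0$, then $\langle h_0,v\rangle\ne0$ by the first condition. In either case, this representative has a well-defined value at $\omega v$ for almost every $\omega$.

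Let $B:\T^r\to M_D(\C)$ be Lipschitz and $B(\xi,n)=B(A^{n-1}\xi)\cdots B(\xi)$. By Kingman's theorem,
\[
L_p=\lim_{n\to\infty}\frac1n\log\|\wedge^pB(\cdot,n)\|\in[-\infty,\infty)
\]
exists Haar almost everywhere and is invariant. Let $L_p(\omega)$ be its value at $\omega v$ in the sense just explained. The next result is proved in the Appendix.

\begin{theorem}\label{generic}
Let $(A,v)$ be nondegenerate and $B$ Lipschitz. For almost every $\omega$ there is $k(\omega)$ such that, for all $k\ge k(\omega)$ and $1\le p\le D$,
\[
\lim_{n\to\infty}\frac1n\log\|\wedge^pB(\omega A^kv,n)\|=L_p(\omega).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{haar}]
Each eigenvalue of $M_\zeta$ is Galois conjugate to $\theta$, which exceeds $1$ and the moduli of all the other eigenvalues. Hence no eigenvalue, and no ratio of two of them, is a root of unity. By irreducibility, $\vec1$ is a cyclic vector. So $(M_\zeta^T,\vec1)$ is nondegenerate, with $h_0=0$. The matrices $\Cc_{0,k}$ are invertible for transcendental $z$, so we may take $k(\omega)=0$. Now apply Theorem \ref{ruelle}.
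\end{proof}

\subsection{Comparison with the two-block substitution}
We call $\zeta$ \emph{semisimple} if $\ell_n=\sum_{i=1}^r\mu_i^nu_i$ for all large $n$, with distinct nonzero $\mu_i\in\C$ and nonzero $u_i\in\C^\A$. This holds in constant length and whenever $M_\zeta$ is diagonalizable. In particular it holds on two letters, where the eigenvalues are distinct.

\begin{prop}\label{compare}
If $\zeta$ is semisimple, or if all the words $\zeta(a)$ begin with the same letter, then $\Sigma^\infty_\zeta(\omega)=\Sigma^\infty_{\hat\zeta}(\omega)$ for almost every $\omega$.
\end{prop}

\begin{proof}
In the second case $\hat\zeta(ab)$ does not depend on $b$, so $\hat\Cc_{k,k+1}$ has image in $\iota(\C^\A)$. Hence $\Sigma^k_{\hat\zeta}\subset\Sigma_\zeta^{k+1}$, and \eqref{incl} gives the result.

Let $\zeta$ be semisimple. The $u_i$ are eigenvectors of $M_\zeta^T$. By \eqref{incl} we may replace $\zeta$ by a power, grouping the terms whose $\mu_i$ become equal. We may therefore assume that the $\mu_i$ satisfy the conditions of Subsection \ref{line}. For large $n_0$, the rational subspace $V=\operatorname{span}_\R\{\ell_n:n\ge n_0\}$ has complexification $\operatorname{span}_\C\{u_i\}$. In a basis of $V\cap\Z^\A$, the pair $(M_\zeta^T|_V,\ell_{n_0})$ is nondegenerate. On the torus $V/(V\cap\Z^\A)$ consider
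\[
B(\xi)=\Cc_\zeta(\xi,1),\qquad \hat B(\xi)=\Cc_{\hat\zeta}(\iota\xi,1).
\]
By Theorems \ref{generic} and \ref{ruelle}, it suffices to show that these cocycles have the same finite nonzero exponents Haar almost everywhere.

The cocycle $\hat B$ is block triangular. Its diagonal blocks are $B$ and the induced cocycle $Q$ on $\C^{\Lc_2}/\iota(\C^\A)$. The number $(\hat B(\xi,n)s)(ab)$ is a sum of $\ell_n(a)$ terms, of which only the last depends on $b$. That term is $\eta_a\,s(\partial^n(ab))$, where $|\eta_a|=1$ and $\eta_a$ does not depend on $b$. Multiplication by $(\eta_a)$ is unitary and preserves $\iota(\C^\A)$, and there are only finitely many maps $\partial^n$. So the singular values of all the matrices $Q(\xi,n)$ lie in a finite set. Every exponent of $Q$ is thus $0$ or $-\infty$.

It remains to use the classical fact that $\hat B$ and $B'=B\oplus Q$ have the same exponents; we recall the reason. The matrix $\wedge^pB'(\xi,n)$ is the block diagonal part of $\wedge^p\hat B(\xi,n)$, so $L_p(B')\le L_p(\hat B)$. Conversely, multiplying the off-diagonal block of $\hat B$ by $\varepsilon>0$ gives a conjugate cocycle $\hat B_\varepsilon$. Let $\E$ be the conditional expectation on invariant sets. Kingman's theorem gives
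\[
L_p(\hat B)\le\tfrac1n\E\log\|\wedge^p\hat B_\varepsilon(\cdot,n)\|.
\]
Letting $\varepsilon\to0$ by Fatou's lemma, and then $n\to\infty$, gives $L_p(\hat B)\le L_p(B')$.
\end{proof}

\section{Lyapunov exponents of factors}
\subsection{Inclusion of the spectra}
Let $\pi:X_\zeta\to X_\sigma$ be a factor map; it is a sliding block code. The negative exponents require the following lemma.

\begin{lemma}\label{open}
There is $C$ such that, for every $R\ge1$, the image under $\pi$ of some cylinder on the coordinates $[-R,R]$ contains a nonempty cylinder on the coordinates $[-CR,CR]$.
\end{lemma}

\begin{proof}
Passing to a higher block presentation and to a power, we may assume that $\pi$ is letter-to-letter and that $\zeta$ has a one-sided fixed point $\mathbf x$. Let $u$ be its prefix of length $2R+1$. Coding by return words identifies the cylinders $[u]$ and $[\pi(u)]$ with the minimal subshifts $X'$ and $Y'$ generated by the derived sequences of $\mathbf x$ and $\pi(\mathbf x)$.

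By Theorem \ref{return}, the image of a return word to $u$ is a concatenation of boundedly many return words to $\pi(u)$. So $\pi:[u]\to[\pi(u)]$ becomes a map $\varphi:X'\to Y'$ given by a morphism of words. By the same theorem, the triple $(X',Y',\varphi)$ belongs to a finite list independent of $R$.

By minimality, finitely many shifts of the compact set $\varphi(X')$ cover $Y'$. Hence $\varphi(X')$ contains a nonempty cylinder. Its size is bounded, because the list is finite. Decoding gives a cylinder in $\pi([u])$ on coordinates of size $O(R)$. Finally, apply $T^R$.
\end{proof}

\begin{prop}\label{pull}
If $z$ is not an eigenvalue of $T$ on $L^2(X_\zeta)$, then $\alpha(f\circ\pi)=\alpha(f)$ for every locally constant $f$ on $X_\sigma$.
\end{prop}

\begin{proof}
The number $z$ is not an eigenvalue for $X_\sigma$ either. We have $S_N^{f\circ\pi}=S_N^f\circ\pi$. So, by \eqref{cesaro}, any continuous solution of $f\circ\pi=G-UG$ has the form $G=g\circ\pi$, with $g$ continuous and $f=g-Ug$. Thus $f$ and $f\circ\pi$ fall under the same case of the definition of $\alpha$. In the second case the claim is clear.

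In the first case, $\osc_{R+C}(g\circ\pi)\le\osc_R(g)$. For the converse, let $W\subset X_\sigma$ be the cylinder given by Lemma \ref{open}. On $W$ the function $g$ oscillates by at most $\osc_R(g\circ\pi)$. By Theorem \ref{return}, every $y\in X_\sigma$ enters $W$ at some time $0\le j\le CR$. Suppose that $y'$ agrees with $y$ on $[-C'R,C'R]$, where $C'$ is large. Then $T^jy'\in W$ and $S_j^f(y)=S_j^f(y')$. Hence
\[
|g(y)-g(y')|=|g(T^jy)-g(T^jy')|\le\osc_R(g\circ\pi).
\]
So $\osc_{C'R}(g)\le\osc_R(g\circ\pi)$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorems \ref{general} and \ref{main}]
By \eqref{incl} and Propositions \ref{intrinsic} and \ref{pull},
\[
\Sigma_\sigma(\omega)\subset\Sigma^\infty_{\hat\sigma}(\omega)=\Sigma(X_\sigma,\omega)\subset\Sigma(X_\zeta,\omega)=\Sigma^\infty_{\hat\zeta}(\omega).
\]
This is Theorem \ref{general}. In each case of Theorem \ref{main}, Proposition \ref{compare} and Lemma \ref{stable} give $\Sigma^\infty_{\hat\zeta}=\Sigma^\infty_\zeta=\Sigma_\zeta$ almost everywhere. Inequality \eqref{top} then follows from \eqref{max}.
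\end{proof}

The proof applies to every stable semisimple $\zeta$. For semisimple $\zeta$ which is not stable, it gives $\Sigma_\sigma^\infty\subset\Sigma_\zeta^\infty$ almost everywhere.

\subsection{Substitutions on two letters}
\begin{proof}[Proof of Corollary \ref{two}]
Since $\lambda_0(\vec1)=0$, the multiset $\Sigma_\zeta(\omega)$ has at most one element. Theorem \ref{main} and \eqref{max} give the first assertion.

Let $\zeta$ be bijective of length $q$. The number $t=\chi^+_\zeta(\omega)/\log q$ is almost everywhere constant, and we may assume $t>0$. The vectors $\vec1$ and $F=(1,-1)^T$ are eigenvectors of all the $\Cc_{k,n}$. Hence, for almost every $\omega$, the functions $F_k=f_{k,\iota F}$ satisfy $\alpha(F_k)=t$. Since $\Sigma(X_\zeta,\omega)=\{t\}$, the locally constant functions modulo $\{\alpha\le0\}$ form a line spanned by $F_0$. The involution $J$ acts on this line by $-1$. So every $J$-even function has $\alpha\le0$.

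Let $f\ne0$ be locally constant and $J$-odd. In Step 1 of Proposition \ref{intrinsic} the vector $s$ is then odd. So $s(ab)=p_1(z)F(a)+p_2(z)F(b)$ for Laurent polynomials $p_1,p_2$, and
\[
f\sim p_1F_k+p_2\,F_k\circ T^{q^k}\sim p\,F_k,\qquad p=p_1+z^{-q^k}p_2 .
\]
These equivalences hold for all $\omega$, with transfer functions bounded uniformly in $\omega$. Suppose that $p$ is the zero polynomial. Then
\[
\sum_{j<N}|f(T^jx)|^2=\int_0^1|S_N^f(x)|^2\,d\omega
\]
is bounded in $N$, which contradicts minimality. Hence $\alpha(f)=t$ almost everywhere.

By Step 2 of Proposition \ref{intrinsic} and by Proposition \ref{pull},
\[
\chi_\sigma^+(\omega)/\log\theta_\sigma=\max_b\alpha(\mathbf 1_{[b]}\circ\pi)^+
\]
almost everywhere. All the functions $\mathbf 1_{[b]}\circ\pi$ are even exactly when $\pi\circ J=\pi$. This proves the second assertion.
\end{proof}

\subsection{A conjugacy which changes the top exponent}
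\begin{proof}[Proof of Theorem \ref{counter}]
Write $(\Z/2)^2=\{a,b,c,d\}$, with $a=(0,0)$, $b=(1,0)$, $c=(0,1)$ and $d=(1,1)$. Its characters, viewed as column vectors, are
\[
F_0=1,\qquad F_1(i,j)=(-1)^i,\qquad F_2(i,j)=(-1)^j,\qquad F_3=F_1F_2 .
\]
We construct a substitution in which only $F_3$ grows quickly, while each letter records just one of $i$ and $j$.

For a morphism $\eta$ of words, define a matrix $B_\eta(z)$ by $(B_\eta(z)F)(g)=\sum_{j}z^jF(\eta(g)_j)$, with positions numbered from $0$. If $\eta$ has constant length $q$, then
\[
B_{\eta\circ\eta'}(z)=B_{\eta'}(z^q)B_\eta(z).
\]

Let $\beta(g)$ be the word obtained by adding $g$ to each letter of $aabdcc$. Then $B_\beta(z)F_i=P_i(z)F_i$, where
\begin{align*}
P_0&=1+z+\dots+z^5,& P_1&=(1+z)(1-z^2+z^4),\\
P_2&=(1+z+z^2)(1-z^3),& P_3&=(1-z)(1+2z+z^2+2z^3+z^4).
\end{align*}
The logarithmic Mahler measure $\mathfrak m(P_i)=\int_0^1\log|P_i(e(\omega))|\,d\omega$ vanishes for $i\le2$. The polynomial $P_3$ has a root with $z+z^{-1}=-1-\sqrt2$ and $|z|>1.88$. Hence $\mathfrak m(P_3)>\frac13\log6$.

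Let $\A=\{t_\epsilon:1\le t\le5,\ \epsilon\in\{0,1\}\}$. Define $\phi(i,j)=1_i\,2_j\,3_i\,4_j\,5_i$, and define $\psi$ on $\A$ by
\[
\begin{array}{c|ccccc}
t&1&2&3&4&5\\\hline
\psi(t_0)&a&a&da&dca&aa\\
\psi(t_1)&aa&adc&bc&a&a
\end{array}
\]
The morphism $\Gamma=\psi\circ\phi$ has constant length $9$:
\[
\begin{array}{c|ccccccccc}
&0&1&2&3&4&5&6&7&8\\\hline
\Gamma(a)&a&a&d&a&d&c&a&a&a\\
\Gamma(b)&a&a&a&b&c&d&c&a&a\\
\Gamma(c)&a&a&d&c&d&a&a&a&a\\
\Gamma(d)&a&a&a&d&c&b&c&a&a
\end{array}
\]
Form the sum of the rows with signs $+,-,-,+$, treating the letters as independent symbols. All columns cancel except those numbered $3$ and $5$, and we obtain
\begin{equation}\label{gadget}
F_3^TB_\Gamma(z)=(z^3-z^5)F_3^T .
\end{equation}
In particular $B_\Gamma(z)$ preserves $E=\ker F_3^T=\operatorname{span}(F_0,F_1,F_2)$.

For $n\ge1$ set
\[
\zeta=\phi\circ\beta^n\circ\psi,\qquad \tau=\beta^n\circ\Gamma .
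\]
Every word $\zeta(t_\epsilon)$ contains all ten letters, so $\zeta$ is primitive. The morphism $\tau$ has constant length $q=9\cdot6^n$, and $\zeta^N\circ\phi=\phi\circ\tau^N$. Hence $\theta_\zeta=q$ and
\[
\Cc_\zeta(\omega\vec1,N+1)=B_{\beta^n\circ\psi}(z^{5q^N})\,B_{\tau^N}(z^5)\,B_\phi(z).
\]
The first factor is bounded in $N$. The last factor has image in $E$, since each letter of $\phi(i,j)$ depends on only one of $i$ and $j$. The matrix $B_\tau(z)=B_\Gamma(z^{6^n})B_{\beta^n}(z)$ preserves $E$. Birkhoff's theorem for $\omega\mapsto q\omega$ therefore gives, almost everywhere,
\[
\chi_\zeta^+(\omega)\le\log\max_{|z|=1}\|B_\Gamma(z)\|+\int_0^1\max_{i\le2}\sum_{j<n}\log|P_i(e(6^jx))|\,dx .
\]
By the $L^1$ ergodic theorem for $x\mapsto6x$, the right side is $o(n)$.

Now let $s(1_i2_j)=F_3(i,j)$, and let $s=0$ on the other words of $\Lc_2$. The twisted sum of $x\mapsto s(x_0x_1)$ along the word $\zeta^N(\phi(g))=\phi(\tau^N(g))$ equals $(B_{\tau^N}(z^5)F_3)(g)$. This word consists of five $N$-blocks, so the sum has modulus at most $5\|\hat\Cc_{0,N}s\|_\infty$. By \eqref{gadget},
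\[
F_3^TB_{\tau^N}(z^5)F_3=4\prod_{j<N}R(z^{5q^j}),\qquad
R(z)=(z^{3\cdot6^n}-z^{5\cdot6^n})\prod_{j<n}P_3(z^{6^j}).
\]
So $\chi^+_{\hat\zeta}(\omega)\ge\mathfrak m(R)=n\,\mathfrak m(P_3)$ almost everywhere. This also shows that $\zeta$ is aperiodic, because twisted sums along a periodic orbit are bounded for irrational $\omega$. Dividing both estimates by $\log q=n\log6+\log9$ and taking $n$ large proves the theorem.
\end{proof}

These substitutions are semisimple, since $\ell_{N+1}=q^N\ell_1$. So it is stability that fails.

\section{Appendix}
We prove Theorem \ref{generic}. We first show that on a time window $[k,k+m)$, with $m$ a small multiple of $k$, the orbit of the line behaves like that of a Haar random point. We then join such windows together.

\subsection{Preliminary lemmata}
We keep the notation of Subsection \ref{line}. The conditional expectation $\E$ on invariant sets is the average over the cosets of $\{\xi:\langle h_0,\xi\rangle=0\bmod1\}$. It keeps the Fourier coefficients indexed by $\Z h_0$. It does not increase $\|F\|_\Lip$, the sum of the supremum norm and the Lipschitz constant.

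\begin{lemma}\label{arith}
There is $c>0$ such that, for all large $k$ and all $h\in\Z^r$ with $|h|_\infty\le e^{ck}$:
\begin{enumerate}
\item if $\langle h,A^kv\rangle=0$, then $h=0$;
\item if $|(A^T)^kh|_\infty\le e^{ck}$, then $h\in\Z h_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write a positive integer multiple of $v$ as $\sum u_i$, where $Au_i=\mu_iu_i$ and the entries of the $u_i$ are integers of a number field $\mathbb K$. The $u_i$ form a basis, since $v$ is cyclic. Put $b_i=\langle h,u_i\rangle$, using the bilinear pairing. Then $H(b_i)\le Ce^{ck}$.

In case (2), the number $\mu_i^kb_i=\langle(A^T)^kh,u_i\rangle$ also has height at most $Ce^{ck}$. If $b_i\ne0$, then $H(\mu_i)^k\le Ce^{2ck}$. For small $c$ and large $k$, this forces $\mu_i$ to be a root of unity, hence $\mu_i=1$. So $A^Th=h$.

In case (1), suppose $h\ne0$. The numbers $x_i=b_i\mu_i^k$ are not all zero, and their sum vanishes. Choose a minimal vanishing subsum of nonzero terms, with index set $I$, and let $x=(x_i)_{i\in I}$. Fix $S$ so that all the $\mu_i$ are $S$-units. For distinct $i,j\in I$,
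\[
\prod_{\nu\in S}\prod_{l\in I}|x_l|_\nu\le\prod_{l\in I}H(b_l)\le Ce^{rck},\qquad
H(x)\ge H(x_i/x_j)\ge\frac{H(\mu_i/\mu_j)^k}{Ce^{2ck}} .
\]
Here $H(\mu_i/\mu_j)>1$. For small $c$ and large $k$, Theorem \ref{evertse} therefore confines $x$ to a fixed finite set. This is incompatible with the lower bound on $H(x)$.
\end{proof}

\begin{lemma}\label{equi}
There are $c,C>0$ such that, for every real Lipschitz function $F$ on $\T^r$ and every $k\geq0$,
\begin{align}
\Big|\int_0^1F(\omega A^kv)\,d\omega-\int_{\T^r} F\Big|&\le Ce^{-ck}\|F\|_\Lip,\label{eq1}\\
\Big|\int_{\T^r} F\cdot(F\circ A^k)-\int_{\T^r}(\E F)^2\Big|&\le Ce^{-ck}\|F\|_\Lip^2.\label{eq2}
\end{align}
\end{lemma}

\begin{proof}
For large $k$, both left sides vanish for trigonometric polynomials of degree at most $N=\lfloor e^{ck}\rfloor$ in each variable, by Lemma \ref{arith}. The Fej\'er mean of this order approximates $F$ uniformly within $C\|F\|_\Lip(\log N)/N$. Decreasing $c$ gives the result.
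\end{proof}

The next lemma is a form of the avalanche principle \cite{GS01}. We write $s_1\ge s_2$ for the two largest singular values, with $s_2=0$ in dimension one.

\begin{lemma}\label{aval}
Let $m_i\to\infty$ with $m_{i+1}\asymp m_i$, and let $\delta>0$. Let $G_i$ be nonzero matrices such that, for large $i$,
\[
s_2(G_i)\le e^{-\delta m_i}s_1(G_i),\qquad \|G_{i+1}G_i\|\ge e^{-o(m_i)}\|G_{i+1}\|\,\|G_i\|.
\]
Then, for every sufficiently large $i_0$, as $N\to\infty$,
\[
\log\|G_N\cdots G_{i_0}\|=\sum_{i=i_0}^N\log\|G_i\|+o\Big(\sum_{i=i_0}^Nm_i\Big).
\]
\end{lemma}

\begin{proof}
Normalize $\|G_i\|=1$. By the singular value decomposition, $G_i=a_ib_i^*+E_i$, where $a_i,b_i$ are unit vectors, $a_i^*E_i=0$ and $\|E_i\|\le\varepsilon_i=e^{-\delta m_i}$. The number $t_i=|b_{i+1}^*a_i|$ satisfies
\[
t_i\ge\|G_{i+1}G_i\|-\varepsilon_i-\varepsilon_{i+1}\geq e^{-o(m_i)}.
\]
So $\varepsilon_i\le t_it_{i-1}/6$ for $i\ge i_0$.

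Let $w$ be a unit vector with $y=|b_i^*w|\ge t_{i-1}/2$. Then $\|G_iw\|\ge y\ge t_{i-1}/2$, and
\[
\frac{|b_{i+1}^*G_iw|}{\|G_iw\|}\ge\frac{t_iy-\varepsilon_i}{y+\varepsilon_i}\ge\frac{t_i}2 .
\]
Starting from $w=b_{i_0}$, induction gives $1\ge\|G_N\cdots G_{i_0}\|\ge\prod_{i=i_0}^N(t_{i-1}/2)$.
\end{proof}

\subsection{Estimates on windows}
Write $B_{k,n}=B(\omega A^kv,n-k)$.

\begin{prop}\label{window}
For every $\kappa>0$ there is $K$ with the following property. For almost every $\omega$, every $p$ and every $\gamma>0$,
\[
\max\Big(\frac1m\log\|\wedge^pB_{k,k+m}\|,-\kappa\Big)\longrightarrow\max(L_p(\omega),-\kappa)
\]
as $k\to\infty$, uniformly in $\gamma k\le m\le k/(2K)$.
\end{prop}

\begin{proof}
Fix $p$ and set
\[
g_m(\xi)=\frac1m\log^+\big(e^{\kappa m}\|\wedge^pB(\xi,m)\|\big).
\]
Then $0\le g_m\le C$ and $\|g_m\|_\Lip\le e^{Cm}$, and the sequence $mg_m$ is subadditive. We must show that $g_m(\omega A^kv)\to(\kappa+L_p(\omega))^+$.

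Since $0\le g_{2m}\le\frac12(g_m+g_m\circ A^m)$, the parallelogram identity in $L^2(\T^r)$ gives
\[
\tfrac14\|g_m-g_m\circ A^m\|_2^2\le\|g_m\|_2^2-\|g_{2m}\|_2^2 .
\]
By \eqref{eq2}, if the integer $K$ is large, then
\begin{align*}
2\|g_m-\E g_m\|_2^2&=\|g_m-g_m\circ A^{Km}\|_2^2+O(e^{-m})\\
&\le K^2\|g_m-g_m\circ A^m\|_2^2+O(e^{-m}).
\end{align*}
Now apply \eqref{eq1} to $(g_m-\E g_m)^2$, and note that $\E g_m$ is continuous and invariant. If $K$ is large enough, we obtain for all $k\ge Km$
\[
\int_0^1\big|g_m(\omega A^kv)-\E g_m(\omega v)\big|^2d\omega
\le2K^2\big(\|g_m\|_2^2-\|g_{2m}\|_2^2\big)+O(e^{-m}).
\]

Take $(k,m)=(a2^j,b2^j)$, where $a,b$ are positive integers with $a\ge Kb$. The right side is summable in $j$, because its main term telescopes. So the integrand tends to zero almost everywhere as $j\to\infty$. Moreover, $\E g_m\to(\kappa+L_p)^+$ Haar almost everywhere, by bounded convergence. These are functions of $\langle h_0,\xi\rangle$, so this convergence also holds at $\omega v$ for almost every $\omega$. This proves the claim along each of the countably many sequences $(a2^j,b2^j)$.

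For a general window, fix a large $J$ and choose $j$ with $2^J\le k/2^j<2^{J+1}$. Round the endpoints of $I=[k,k+m)$ inward and outward to multiples of $2^j$. This gives windows $I'\subset I\subset I''$ of the type just treated, with $(a,b)$ in a finite set depending on $J$. Their lengths differ from $m$ by at most $2^{1-J}m/\gamma$. Put $G(I)=mg_m(\omega A^kv)$, and define $G(I')$ and $G(I'')$ in the same way. By subadditivity,
\[
G(I'')-C|I''\setminus I|\le G(I)\le G(I')+C|I\setminus I'| .
\]
Divide by $m$, let $k\to\infty$, and then let $J\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{generic}}
Fix $\omega$ for which Proposition \ref{window} holds for every integer $\kappa\geq1$, and write $L_p=L_p(\omega)$. Set $L_0=0$ and $L_{D+1}=-\infty$. For any matrix $G$ the function $p\mapsto\log\|\wedge^pG\|$ is concave, so we may assume that $p\mapsto L_p$ is concave.

Given $\kappa$, choose $\rho>1$ with $\rho^2<1+1/(2K)$. Put $n_i=\lfloor\rho^i\rfloor$ and $m_i=n_{i+1}-n_i$. Proposition \ref{window} applies to every window that contains one of the intervals $[n_i,n_{i+1})$ and is contained in two consecutive ones.

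For fixed $k$, split $[k,n)$ into an initial piece of bounded length and windows of this kind. Submultiplicativity gives
\[
\limsup_{n\to\infty}\frac1n\log\|\wedge^pB_{k,n}\|\le\max(L_p,-\kappa).
\]
As $\kappa$ is arbitrary, the upper limit is at most $L_p$. This settles the case $L_p=-\infty$.

Next let $p\geq1$ be a \emph{corner}, meaning that $L_p>-\infty$ and $L_{p-1}+L_{p+1}<2L_p$. Choose $\kappa$ with $-\kappa<\min(L_{p-1},L_p,2L_p-L_{p-1})$, and put $G_i=\wedge^pB_{n_i,n_{i+1}}$. By Proposition \ref{window},
\[
\log\|G_i\|=m_iL_p+o(m_i),\qquad\log\|G_{i+1}G_i\|=(m_i+m_{i+1})L_p+o(m_i).
\]
By the same proposition, for some $\delta>0$ and all large $i$,
\[
\frac{s_2(G_i)}{s_1(G_i)}
=\frac{\|\wedge^{p-1}B_{n_i,n_{i+1}}\|\,\|\wedge^{p+1}B_{n_i,n_{i+1}}\|}{\|\wedge^pB_{n_i,n_{i+1}}\|^2}\le e^{-\delta m_i}.
\]
Lemma \ref{aval} yields $k=n_{i_0}$ such that $\log\|\wedge^pB_{k,n_N}\|=n_NL_p+o(n_N)$. For $n_N\le n<n_{N+1}$, it follows that
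\[
\log\|\wedge^pB_{k,n}\|\ge\log\|\wedge^pB_{k,n_{N+2}}\|-\log\|\wedge^pB_{n,n_{N+2}}\|=nL_p+o(n).
\]
Since $B_{k,n}=B_{k',n}B_{k,k'}$, this lower bound persists for every starting time $k'\ge k$. So, for all large starting times, it holds at all corners at once.

Any other $p\geq1$ with $L_p>-\infty$ lies between two consecutive corners, or between $0$ and the first corner, and $L$ is affine on that interval. The lower bound for $p$ then follows from the concavity of $p\mapsto\log\|\wedge^pB_{k,n}\|$. \qed

\end{document}
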